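\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\astab}{astab}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cut}{cut}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\cb}{\mathbf c}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}

\begin{document}

\title[Depth functions and stability indices]{Depth functions and stability indices of polymatroidal ideals}
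\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13C15, 13F55, 05B35, 05E40}
\keywords{Polymatroidal ideals, associated prime ideals, depth function, index of stability}

\begin{abstract}
Herzog and Qureshi bounded the two stability indices of a polymatroidal ideal by its analytic spread. We determine all relations between the number of variables, the degree, the depth function and the index of stability of the associated primes, both for polymatroidal and for matroidal ideals. In particular, a non-principal polymatroidal ideal $I$ satisfies $\dstab(I)\leq \ell(I)-\pd I$ and $0\leq\astab(I)-\dstab(I)\leq\max\{0,\pd I-2\}$, and for each depth function every difference in this range occurs. We also show that the sets of associated primes of the powers grow strictly until they become constant.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a graded ideal of the polynomial ring $S=K[x_1,\ldots,x_n]$ over a field $K$. By two theorems of Brodmann \cite{Br1,Br2}, the set $\Ass(I^k)$ of associated primes of $S/I^k$ and the number $\depth S/I^k$ do not depend on $k$ once $k$ is large. The least exponents $k\geq 1$ from which on they are constant are denoted by $\astab(I)$ and $\dstab(I)$. Herzog and Qureshi \cite[Theorem 4.1]{HQ} proved that
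\[
\astab(I),\ \dstab(I)<\ell(I)
\]
if $I$ is polymatroidal, where $\ell(I)$ is the analytic spread. (Principal ideals, for which all three numbers equal $1$, have to be excluded.) They also conjectured that $\astab(I)=\dstab(I)$ for these ideals.

This equality holds for transversal polymatroidal ideals and ideals of Veronese type \cite{HRV}, for polymatroidal ideals of degree $2$ and matroidal ideals in at most five variables \cite{KM}, and for matroidal ideals of degree $3$ or with $\dstab(I)=1$, see \cite{MN}. In general it fails. Karimi and Mafi \cite{KM} found polymatroidal ideals with $\dstab(I)=1$ and $\astab(I)=n-2$, and Koolani, Mafi and Soufivand \cite{KMS} found a matroidal ideal in eight variables with $\dstab(I)=2$ and $\astab(I)=3$. The latter paper also gives the bound $\min\{d,\ell(I)\}$ for both indices when $I$ is matroidal of degree $d$. These results raise the question of what the true relations between the invariants are. The purpose of this paper is to find all of them.

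The depth function of a non-principal polymatroidal ideal has the form
\[
\depth S/I^k=n-1-(\lambda_1+\cdots+\lambda_k),\qquad \lambda_1\geq\cdots\geq\lambda_s>0=\lambda_{s+1}=\cdots,
\]
where $s=\dstab(I)$, $\lambda_1=\pd I$ and $\lambda_1+\cdots+\lambda_s=\ell(I)-1$. Our main result, Theorem~\ref{main}, says that such a function and a number $a=\astab(I)$ belong to a polymatroidal ideal of degree $d$ if and only if the function is non-negative, $\lambda_2+\cdots+\lambda_s<d$, and
\[
a=s\qquad\text{or}\qquad s<a\leq\min\Big\{s+\lambda_1-2,\ d-1-\sum_{k=3}^s(\lambda_k-1)\Big\}.
\]
Theorem~\ref{matroidal} is the corresponding classification for matroidal ideals. There the exact range is $s\leq a\leq s+\max\{0,\lambda_2-2\}$.

In particular, the theorem of Herzog and Qureshi is sharpened to
\[
\dstab(I)\leq\ell(I)-\pd I,\qquad 0\leq\astab(I)-\dstab(I)\leq\max\{0,\pd I-2\},
\]
and their bound is attained only when $\pd I=1$. Their conjecture is true if $\pd I\leq2$, and it has a counterexample for every depth function with $\lambda_1\geq3$. Among matroidal ideals it is true if $\lambda_2\leq 2$, and it has a counterexample for every depth function with $\lambda_2\geq3$. Thus the difference of the two indices is unbounded for matroidal ideals as well, and the smallest matroidal counterexample has seven variables.

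In Section~1 we express the depth through the rank function. This preparatory step combines the linear quotients of polymatroidal ideals \cite{HT} with the classical Dilworth truncation of a submodular function \cite{D}, \cite[Chapter 48]{S}. The number that we minimize there is an internal activity in the sense of K\'alm\'an \cite{K}. A related min-max theorem, for the degree of the interior polynomial of a directed graph, is due to K\'alm\'an and T\'othm\'er\'esz \cite{KT}. In Section~2 we describe $\Ass(I^k)$, and we strengthen the persistence theorem of Herzog, Rauf and Vladoiu \cite{HRV} by showing that $\Ass(I^k)=\Ass(I^{k+1})$ forces $k\geq\astab(I)$. Section~3 contains the ideals that realize all admissible data. In Section~4 we prove the upper bounds for $\astab(I)$ and complete the classification.

\section{The depth function of a polymatroidal ideal}

We begin by fixing the language of rank functions. Let $E=[n]$. For $\ub\in\ZZ^E$ and $Z\subset E$ we write $\ub(Z)=\sum_{i\in Z}u_i$, and $\varepsilon_i$ denotes the $i$th unit vector. A \emph{rank function} on $E$ is a non-decreasing function $\rho\colon2^E\to\ZZ$ with $\rho(\emptyset)=0$ which is submodular, that is,
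\[
\rho(Z\cup Z')+\rho(Z\cap Z')\leq\rho(Z)+\rho(Z')\quad\text{for all } Z,Z'\subset E.
\]
A \emph{base} of $\rho$ is a vector $\ub\in\ZZ^E$ with $\ub(Z)\leq\rho(Z)$ for all $Z$ and $\ub(E)=\rho(E)$. Bases have non-negative entries. A set $Z$ is \emph{tight} for $\ub$ if $\ub(Z)=\rho(Z)$. A \emph{loop} is an element $i$ with $\rho(\{i\})=0$. For $\emptyset\neq A\subset E$ the \emph{contraction} of $\rho$ to $A$ is the rank function
\[
\rho_A(Z)=\rho(Z\cup(E\setminus A))-\rho(E\setminus A),\qquad Z\subset A.
\]
One has $\rho_A(Z)\leq\rho(Z)$, and $(\rho_A)_{A'}=\rho_{A'}$ for $A'\subset A$. The following facts are standard, see \cite{E}, \cite[Chapters I and II]{F} and \cite[Chapter 12]{HHBook}.

\begin{enumerate}
\item[(F1)] The polymatroidal ideals of degree $d\geq1$ are the ideals $I_\rho=(\xb^{\ub}:\ub\text{ a base of }\rho)$ with $\rho(E)=d$. The number $\rho(Z)$ is the maximum of $\ub(Z)$ over all bases, and $I_\rho^k=I_{k\rho}$. The ideal $I_\rho$ is matroidal, that is, squarefree, if and only if $\rho(\{i\})\leq1$ for all $i$.

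\item[(F2)] Let $\emptyset=Y_0\subsetneq\cdots\subsetneq Y_q=E$ be a chain. Then $\tau_i(Z)=\rho(Y_{i-1}\cup Z)-\rho(Y_{i-1})$ is a rank function on $Y_i\setminus Y_{i-1}$. The bases of $\rho$ for which all $Y_i$ are tight are the concatenations of bases of $\tau_1,\ldots,\tau_q$.

\item[(F3)] Call $Z$ a \emph{separator} if $\rho(Z)+\rho(E\setminus Z)=\rho(E)$. The minimal nonempty separators, called \emph{components}, partition $E$, and the separators are their unions. One has $\rho(Z)=\sum_C\rho(Z\cap C)$, where $C$ runs over the components. The function $\rho$ is \emph{connected} if it has only one component. For a component $C$, the function $\rho_C$ is the restriction of $\rho$ to $C$, and it is connected.
\end{enumerate}
A loop is a component by itself, so a connected rank function on at least two elements has no loops.

Let $\ub$ be a base. By submodularity, unions and intersections of tight sets are tight. Hence there is a smallest tight set $T_{\ub}(i)$ containing a given $i$, and for $j\neq i$
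\begin{equation}\label{exchange}
\ub+\varepsilon_i-\varepsilon_j\text{ is a base}\quad\Longleftrightarrow\quad j\in T_{\ub}(i).
\end{equation}
We call the minimal nonempty tight sets the \emph{atoms} of $\ub$ and denote their number by $\alpha(\ub)$. An atom which meets a tight set is contained in it. In particular, distinct atoms are disjoint. Finally, for a partition $\pi$ of $E$ into $|\pi|$ nonempty blocks we set
\[
\delta_\rho(\pi)=\sum_{Z\in\pi}\rho(Z)-\rho(E)\geq0.
\]

\begin{Proposition}\label{minmax}
Let $\rho\neq0$ be a rank function. Then
\[
\depth S/I_\rho+1=\min_{\ub}\alpha(\ub)=\max_\pi\{|\pi|-\delta_\rho(\pi)\},
\]
where $\ub$ runs over the bases of $\rho$ and $\pi$ over the partitions of $E$.
\end{Proposition}

\begin{proof}
Call $i$ \emph{active} for $\ub$ if $i=\max T_{\ub}(i)$, and let $\iota(\ub)$ be the number of active elements. Order the generators of $I_\rho$ in decreasing lexicographic order, where $x_1>\cdots>x_n$. Let $Q$ be the colon of the ideal of the predecessors of $\xb^{\ub}$ by $\xb^{\ub}$. If $i$ is not active, then $x_i\in Q$ by \eqref{exchange}. Conversely, let $\xb^{\vb}$ precede $\xb^{\ub}$, and let $i$ be the first position in which $\vb$ and $\ub$ differ, so that $v_i>u_i$. Since $\vb(T_{\ub}(i))\leq\ub(T_{\ub}(i))$, there is $j\in T_{\ub}(i)$ with $v_j<u_j$. Then $j>i$, so $i$ is not active. Hence $Q$ is generated by the $n-\iota(\ub)$ variables with non-active index. For an ideal generated in one degree with linear quotients, the projective dimension is the largest number of generators of such a colon ideal \cite[Lemma 1.5]{HT}. Therefore $\depth S/I_\rho+1=\min_{\ub}\iota(\ub)$.

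For any $\ub$ and $\pi$ we have $\delta_\rho(\pi)=\sum_{Z\in\pi}(\rho(Z)-\ub(Z))$. So at least $|\pi|-\delta_\rho(\pi)$ blocks are tight, and each of them contains an atom. The largest element of an atom is active. Thus
\[
|\pi|-\delta_\rho(\pi)\leq\alpha(\ub)\leq\iota(\ub),
\]
and it remains to find $\ub$ and $\pi$ with $\iota(\ub)\leq|\pi|-\delta_\rho(\pi)$.

Choose $\yb\in\ZZ^E$ componentwise maximal such that $\yb(Z)\leq\rho(Z)-1$ for all $Z\neq\emptyset$. Every element lies in a set for which equality holds. If two such sets meet, then by submodularity equality also holds for their union. Hence the maximal ones form a partition $\pi$, and
\[
\rho(E)-\yb(E)=|\pi|-\delta_\rho(\pi).
\]
There exist bases $\ub\geq\yb$. Indeed, if $\ub\geq \yb$ is a maximal integer vector with $\ub(Z)\leq\rho(Z)$ for all $Z$, then the sets with equality cover $E$ and are closed under unions. Among the bases $\ub\geq\yb$ choose one which maximizes $\sum_i iu_i$. Let $i$ be active and $T=T_{\ub}(i)$. As $\ub(T)=\rho(T)>\yb(T)$, there is $j\in T$ with $u_j>y_j$. If $j<i$, then the base $\ub+\varepsilon_i-\varepsilon_j$ contradicts the choice of $\ub$. So $u_i>y_i$ for each active $i$, and $\iota(\ub)\leq\ub(E)-\yb(E)=|\pi|-\delta_\rho(\pi)$.
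\end{proof}

\begin{Definition}
For a rank function $\rho$ and an integer $k\geq0$ let
\[
f_\rho(k)=\max_\pi\{|\pi|-1-k\,\delta_\rho(\pi)\}.
\]
The \emph{depth sequence} $\lambda(\rho)$ of $\rho$, or of $I_\rho$, is given by $\lambda_k(\rho)=f_\rho(k-1)-f_\rho(k)$ for $k\geq1$. We denote the number of its nonzero terms by $s(\rho)$ and their sum by $|\lambda(\rho)|$.
\end{Definition}

The function $f_\rho$ is non-negative, and it is a maximum of non-increasing linear functions. Hence it is convex and eventually constant, and $\lambda_1(\rho)\geq\lambda_2(\rho)\geq\cdots\geq0$.

Cutting the blocks of $\pi$ along the components does not change $\delta_\rho(\pi)$. So $f_\rho+1$ is the sum of the functions $f_{\rho_C}+1$ over the components $C$, and therefore
\begin{equation}\label{additive}
\lambda_k(\rho)=\sum_C\lambda_k(\rho_C),\qquad s(\rho)=\max_C s(\rho_C).
\end{equation}
If $\rho$ is connected, then $\delta_\rho(\pi)\geq1$ whenever $|\pi|\geq2$. In this case $f_\rho(k)=0$ for large $k$, and
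\begin{equation}\label{threshold}
k\geq s(\rho)\quad\Longleftrightarrow\quad f_\rho(k)=0\quad\Longleftrightarrow\quad|\pi|-1\leq k\,\delta_\rho(\pi)\ \text{ for all }\pi.
\end{equation}
Since $f_\rho(0)=n-1$, it follows that an arbitrary $\rho$ has $n-|\lambda(\rho)|$ components.

\begin{Corollary}\label{sequence}
Let $I=I_\rho$ be a non-principal polymatroidal ideal of degree $d$, and let $\lambda=\lambda(\rho)$.
\begin{enumerate}
\item[(a)] For $k\geq1$ one has $\depth S/I^k=f_\rho(k)=n-1-(\lambda_1+\cdots+\lambda_k)$.
\item[(b)] One has $\lambda_1=\pd I$, $s(\rho)=\dstab(I)$ and $|\lambda|=\ell(I)-1$.
\item[(c)] If $t$ is the number of components of positive rank, then $t+\sum_{k\geq2}\lambda_k\leq d$. Equality holds if $I$ is matroidal.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) is Proposition~\ref{minmax} for $k\rho$. Part (b) follows from (a), because $\pd I>0$ and $\depth S/I^k=n-\ell(I)$ for large $k$, see \cite[Corollary 3.5]{HRV}.

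A component of rank zero is a single element and contributes nothing to \eqref{additive}. A component $C$ of positive rank contains no loops, so
\begin{equation}\label{first}
\sum_{k\geq2}\lambda_k(\rho_C)=f_{\rho_C}(1)=\rho(C)-1-\min_\pi\sum_{Z\in\pi}(\rho(Z)-1)\leq\rho(C)-1,
\end{equation}
where $\pi$ runs over the partitions of $C$. For a matroid the partition into singletons gives equality. Summing over $C$ proves (c).
\end{proof}

The equality in (c) restates Chiang-Hsieh's formula \cite{C} for the depth of a matroidal ideal.

\section{The associated prime ideals of the powers}

Throughout this section $I=I_\rho$ is a non-principal polymatroidal ideal. For $\emptyset\neq A\subset E$ let $P_A=(x_i:i\in A)$. The monomial localization $I(P_A)$ is the ideal of $S(P_A)=K[x_i:i\in A]$ obtained by setting the other variables equal to $1$. All associated primes of $I^k$ are of the form $P_A$, and $P_A\in\Ass(I^k)$ if and only if $I(P_A)$ is proper and $\depth S(P_A)/I(P_A)^k=0$, see \cite{HRV}.

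It is also shown in \cite{HRV} that $I(P_A)$ is polymatroidal. Its rank function is $\rho_A$, where $\rho_A=0$ stands for the unit ideal. Indeed, if $X=E\setminus A$ is not tight for a base $\ub$, then $T_{\ub}(i)\not\subset X$ for some $i\in X$, and \eqref{exchange} allows us to move one unit of $\ub$ from $A$ to $X$. Hence $I(P_A)$ is generated by the images of the bases for which $X$ is tight, and (F2) applies. We set
\[
\A(\rho)=\{A\subset E:|A|\geq2\text{ and }\rho_A\text{ is connected}\}.
\]

\begin{Proposition}\label{ass}
If $|A|\geq2$, then $P_A\in\Ass(I^k)$ if and only if $A\in\A(\rho)$ and $k\geq s(\rho_A)$. Moreover,
\[
\astab(I)=\max_{A\in\A(\rho)}s(\rho_A)\geq\dstab(I),
\]
and each $A\in\A(\rho)$ is contained in a component of $\rho$.
\end{Proposition}

\begin{proof}
If $\rho_A$ is not connected, then $f_{\rho_A}(k)>0$ for all $k$. So the first assertion follows from Proposition~\ref{minmax} and \eqref{threshold}. For $|A|=1$ the condition $P_A\in\Ass(I^k)$ means $\rho_A\neq0$ and does not involve $k$. This gives the formula for $\astab(I)$. Every component with at least two elements belongs to $\A(\rho)$, so the inequality follows from \eqref{additive}. Finally, if $C$ is a component of $\rho$, then $A\cap C$ is a separator of $\rho_A$ by (F3).
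\end{proof}

The inequality $\dstab(I)\leq\astab(I)$ was noted in \cite{KM} for the case $\ell(I)=n$. We next show that the ascending chain of the sets $\Ass(I^k)$ cannot pause.

\begin{Theorem}\label{strict}
Let $I$ be a polymatroidal ideal and $a=\astab(I)$. Then
\[
\Ass(I)\subsetneq\Ass(I^2)\subsetneq\cdots\subsetneq\Ass(I^a).
\]
\end{Theorem}

\begin{proof}
Let $2\leq k\leq a$, and let $A\in\A(\rho)$ be minimal with $s(\rho_A)\geq k$. By Proposition~\ref{ass} it suffices to show that $s(\rho_A)=k$. Replacing $\rho$ by $\rho_A$, we may assume that $A=E$.

Let $\pi$ be a partition of $E$ with at least two blocks, and put $\delta=\delta_\rho(\pi)$. Fix a block $X$, and let $\sigma=\rho_{E\setminus X}$, $\pi'=\pi\setminus\{X\}$ and $\delta'=\delta_\sigma(\pi')$. Then
\begin{equation}\label{loss}
\delta-\delta'=\sum_{B\in\pi'}(\rho(B)-\sigma(B)),
\end{equation}
and all summands are non-negative.

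For a component $C$ of $\sigma$ let $\pi_C$ be the partition of $C$ induced by $\pi'$, and let $\delta_C=\delta_{\sigma_C}(\pi_C)$. By (F3) the numbers $\delta_C$ add up to $\delta'$. If $|\pi_C|\geq2$, then $\delta_C\geq1$, and the minimality of $A$ gives $s(\sigma_C)\leq k-1$. Hence $|\pi_C|\leq(k-1)\delta_C+1\leq k\delta_C$. So at most $k\delta'$ blocks of $\pi'$ meet a component $C$ with $|\pi_C|\geq2$.

Every other block $B\in\pi'$ is a separator of $\sigma$. Since $\rho$ is connected, it satisfies
\[
\sigma(B)=\rho(E)-\rho(E\setminus B)<\rho(B).
\]
By \eqref{loss} there are at most $\delta-\delta'$ such blocks. Altogether $|\pi|-1\leq k\delta'+\delta-\delta'\leq k\delta$. Now \eqref{threshold} yields $s(\rho)\leq k$.
\end{proof}

\section{Polymatroidal ideals attached to a hypergraph}

In this section we construct ideals for which both the depth function and the index $\astab$ are prescribed. Let $F_1,\ldots,F_p$ be nonempty subsets of a finite set $V$, regarded as the edges of a hypergraph, and let $\cb\in\ZZ_{>0}^V$. Put
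\[
h(Z)=\cb(Z)-|\{i:F_i\subset Z\}|,\qquad \rho(Z)=\min_{Z\subset Z'\subset V}h(Z').
\]
We say that these data are \emph{admissible} if $h(Z)\geq1$ for all $Z\neq\emptyset$. For a partition $\pi$ of $V$, let $\cut(\pi)$ be the number of indices $i$ such that $F_i$ is not contained in a block. If $\cb=(1,\ldots,1)$, then the matroid obtained below is the dual of the transversal matroid of $F_1,\ldots,F_p$.

\begin{Lemma}\label{hypergraph}
Assume that the data are admissible.
\begin{enumerate}
\item[(a)] The function $\rho$ is a rank function with $\rho(V)=\cb(V)-p$ and $\rho(\{v\})\leq\cb(\{v\})$ for all $v$, and
\[
f_\rho(k)=\max_\pi\{|\pi|-1-k\cut(\pi)\}.
\]
In particular, $\rho$ is connected if and only if the hypergraph is connected.
\item[(b)] Let $\emptyset\neq A\subset V$. Consider on $A$ the data given by the nonempty sets $F_i\cap A$ and the restriction of $\cb$. If they are admissible, then their rank function is $\rho_A$. They are admissible whenever $\rho_A$ has no loops.
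\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The function $h$ is submodular. Applying this to minimizing sets $Z'$, we see that $\rho$ is submodular. The remaining properties of $\rho$ are clear, and so is the formula for $k=0$. Let $k\geq1$. Since $\cut(\pi)=\sum_{Z\in\pi}h(Z)-h(V)$, we have to show that
\[
\min_\pi\sum_{Z\in\pi}(k\rho(Z)-1)=\min_\pi\sum_{Z\in\pi}(kh(Z)-1).
\]
The inequality $\leq$ holds because $\rho\leq h$. Conversely, given $\pi$, enlarge each block $Z$ to a set $Z'$ with $h(Z')=\rho(Z)$. If two members $Z',Z''$ of this cover meet, then $h(Z'\cap Z'')\geq1$, and so
\[
kh(Z'\cup Z'')-1\leq(kh(Z')-1)+(kh(Z'')-1).
\]
Merging such members repeatedly, we arrive at a partition without increasing the sum.

(b) Let $X=V\setminus A$. The function belonging to the data on $A$ is $h_A(Z)=h(Z\cup X)-h(X)$. If it is positive on nonempty sets, then $\rho(X)=h(X)$, and $\rho_A(Z)$ is the minimum of $h_A(Z')$ over $Z\subset Z'\subset A$. Otherwise $h_A$ attains its minimum at a nonempty set $Z$. Then $\rho(X)=h(X\cup Z)=\rho(X\cup Z)$, so $Z$ consists of loops of $\rho_A$.
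\end{proof}

From now on, sequences $\lambda_1\geq\cdots\geq\lambda_s>0$ of integers have $s\geq 1$ and are continued by zeros.

\begin{Proposition}\label{construction}
Let $\lambda_1\geq\cdots\geq\lambda_s>0$ and $s\leq a\leq s+\max\{0,\lambda_1-2\}$. Put $e=0$ if $a=s$, and
\[
e=\max\big\{0,\ a-s+2-\max\{1,\lambda_2\}\big\}\quad\text{if }a>s.
\]
Then there is a polymatroidal ideal $I$ in $|\lambda|+1$ variables, of degree $1+\lambda_2+\cdots+\lambda_s+e$, with depth sequence $\lambda$ and $\astab(I)=a$. If $e=0$, then $I$ can be chosen matroidal.
\end{Proposition}

\begin{proof}
Let $p=\lambda_1$ and $\mu_i=|\{k:\lambda_k\geq i\}|$, so that $s=\mu_1\geq\cdots\geq\mu_p\geq1$. Let $V$ be the disjoint union of a point $o$ and of sets $V_1,\ldots,V_p$ with $|V_i|=\mu_i$, and choose $v_i\in V_i$. Put $F_i=V_i\cup\{o\}$ for $i\geq2$.

If $a=s$, let $F_1=V_1\cup\{o\}$ and $\cb=(1,\ldots,1)$. If $a>s$, let $q=a-s+2$, so that $3\leq q\leq p$, and put
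\[
F_1=V_1\cup\{v_2,\ldots,v_q\}.
\]
In this case let $\cb$ have the entry $2$ at those $v_i$ for which $2\leq i\leq q$ and $\mu_i=1$, and the entry $1$ elsewhere. Since $\mu_i\geq2$ exactly for $i\leq\lambda_2$, the number of entries $2$ is $e$. In both cases $|F_1|=a+1$, and no edge is larger.

The data are admissible. To see this, note that if $F_i\subset Z$, then $V_i\subset Z$, and the $V_i$ are disjoint and nonempty. This gives $h(Z)\geq1$ if $o\in Z$. If $o\notin Z$, then $Z$ contains no edge except possibly $F_1$, and $|F_1|\geq2$. By Lemma~\ref{hypergraph} the ideal $I=I_\rho$ has degree $1+|\lambda|+e-p$, as required, and it is matroidal if $e=0$.

We compute the depth sequence. For $G\subset[p]$ let $\kappa(G)$ be the number of connected components of the hypergraph on $V$ with edges $F_i$, $i\notin G$. Lemma~\ref{hypergraph}(a) gives
\[
f_\rho(k)=\max_G\{\kappa(G)-1-k|G|\}.
\]
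If $1\in G$, then $\kappa(G)=1+\sum_{i\in G}\mu_i$. If $1\notin G$, then the edge $F_1$ joins the $s$ points of $V_1$, which are otherwise isolated, to at least one further point. Hence
\[
\kappa(G)\leq\kappa(G\cup\{1\})-s=1+\sum_{i\in G}\mu_i,
\]
with equality for $G=\emptyset$. The set $G=\{i:\mu_i>k\}$ is empty or contains $1$. Therefore
\[
f_\rho(k)=\sum_{i=1}^p\max\{0,\mu_i-k\}=\sum_{j>k}\lambda_j,
\]
which means that $\lambda(\rho)=\lambda$.

Let $A\in\A(\rho)$. By Lemma~\ref{hypergraph}, the function $\rho_A$ comes from a connected hypergraph whose edges have at most $a+1$ elements. Each edge meets at most $a+1$ blocks of a partition $\pi$ of $A$, and the cut edges connect all blocks. So $|\pi|-1\leq a\cut(\pi)$, and $s(\rho_A)\leq a$. By Proposition~\ref{ass} we get $s\leq\astab(I)\leq a$, and we are done if $a=s$.

Suppose that $a>s$, and take $A=V_1\cup\cdots\cup V_q$. The edges induced on $A$ are $F_1,V_2,\ldots,V_q$, and they form a connected hypergraph. For $2\leq i\leq q$ we have $\cb(V_i)\geq2$. So each such $V_i$ that meets a set $Z\subset A$ contributes at least $1$ to $h_A(Z)$, even after its own edge has been subtracted. Hence $h_A(Z)\geq1$ if $Z\neq\emptyset$ and $F_1\not\subset Z$, and $h_A(Z)\geq(q-1)+s-1\geq1$ if $F_1\subset Z$. Thus the data on $A$ are admissible, and $A\in\A(\rho)$. The partition of $A$ into $V_2,\ldots,V_q$ and the $s$ singletons of $V_1$ has $a+1$ blocks and cuts only $F_1$. Therefore $f_{\rho_A}(a-1)>0$, and $\astab(I)\geq s(\rho_A)\geq a$.
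\end{proof}

\section{The classification of depth functions and stability indices}

We can now state our main results. By Corollary~\ref{sequence} they cover all non-principal polymatroidal ideals, and in both statements $\dstab(I)=s$ and $\ell(I)=|\lambda|+1$.

\begin{Theorem}\label{main}
Let $n,d,a$ be positive integers and $\lambda_1\geq\cdots\geq\lambda_s>0$. There exists a polymatroidal ideal $I\subset S=K[x_1,\ldots,x_n]$ of degree $d$ such that
\begin{equation}\label{data}
\astab(I)=a\quad\text{and}\quad\depth S/I^k=n-1-(\lambda_1+\cdots+\lambda_k)\ \text{ for all }k\geq1
\end{equation}
if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $\lambda_1+\cdots+\lambda_s<n$ and $\lambda_2+\cdots+\lambda_s<d$;
\item[(ii)] $a=s$, or $s<a\leq\min\big\{s+\lambda_1-2,\ d-1-\sum_{k=3}^s(\lambda_k-1)\big\}$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{matroidal}
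With the same notation, there exists a matroidal ideal $I\subset S$ of degree $d$ satisfying \eqref{data} if and only if
\[
\lambda_2+\cdots+\lambda_s<d\leq n-\lambda_1\qquad\text{and}\qquad s\leq a\leq s+\max\{0,\lambda_2-2\}.
\]
\end{Theorem}

The proofs rest on two lemmas. The first one derives bounds for the depth of $S/I$ and $S/I^2$ from a chain of subsets. Consider a step $Y\subsetneq Y'$ of a chain in $E$, and put
\[
B=Y'\setminus Y,\qquad r=\rho(Y')-\rho(Y),\qquad B^+=\{b\in B:\rho(Y\cup\{b\})>\rho(Y)\}.
\]
We call the step \emph{dependent} if $\rho(B)>r$, and \emph{strongly dependent} if $\rho(B^+)>r$.

\begin{Lemma}\label{chain}
Let $\rho$ be a rank function without loops, and let $d=\rho(E)$. Suppose that a chain from $\emptyset$ to $E$ has $N$ dependent steps and $N^+$ strongly dependent steps. Then
\[
\lambda_1(\rho)\geq N\qquad\text{and}\qquad f_\rho(2)\leq d-1-N^+.
\]
\end{Lemma}

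\begin{proof}
By (F2) there is a base $\ub$ for which all members of the chain are tight. Each atom of $\ub$ then lies in the set $B$ of a single step, and $\ub(B)=r$. If $B$ contains $|B|$ atoms, then all its singletons are tight. So $B$ is tight, and the step is not dependent. Hence $\alpha(\ub)\leq n-N$, and Proposition~\ref{minmax} gives $\lambda_1(\rho)=n-1-f_\rho(1)\geq N$.

For the second inequality, consider a step and its rank function $\tau$ on $B$ from (F2). We claim that if the step is strongly dependent, then $2\tau$ has a base $\vb$ with $\rho(\supp\vb)>r$. Let $\wb$ be a base of $\tau$. Then $\rho(\supp\wb)\geq\tau(\supp\wb)=r$. If the inequality is strict, take $\vb=2\wb$. Otherwise, since $\rho(B^+)>r$, submodularity provides $b\in B^+$ with $\rho(\supp\wb\cup\{b\})>r$. As $\tau(\{b\})>0$, there is a base $\wb'$ of $\tau$ with $w'_b>0$, and $\vb=\wb+\wb'$ has the desired property.

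Choose such a $\vb$ for each strongly dependent step, and any base $\vb$ of $2\tau$ for the other steps. By (F2) these vectors concatenate to a base $\ub$ of $2\rho$ for which the chain is tight. Let $Z_1,\ldots,Z_t$ be the atoms of $\ub$ in the set $B$ of a given step. Since $\rho$ has no loops,
\[
2t\leq\sum_{i=1}^t2\rho(Z_i)=\sum_{i=1}^t\ub(Z_i)\leq\ub(B)=2r.
\]
If $t=r$, then every $Z_i$ has rank one and these sets cover $\supp\vb$, so that $\rho(\supp\vb)\leq r$. Thus $t\leq r-1$ for a strongly dependent step. The numbers $r$ add up to $d$. So $\alpha(\ub)\leq d-N^+$, and Proposition~\ref{minmax}, applied to $2\rho$, completes the proof.
\end{proof}

The second lemma produces a chain with many dependent steps from a prime ideal that appears after the depth has stabilized.

\begin{Lemma}\label{late}
Let $\rho$ be connected, with $d=\rho(E)$, $\lambda=\lambda(\rho)$ and $s=s(\rho)$. Suppose that $A\in\A(\rho)$ and $a=s(\rho_A)>s$. Then
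\[
a\leq s+\lambda_1-2\qquad\text{and}\qquad a\leq d-1-\sum_{k=3}^s(\lambda_k-1).
\]
\end{Lemma}

\begin{proof}
Put $X=E\setminus A$ and $\sigma=\rho_A$. Note that $X\neq\emptyset$, that $s\geq1$, and that neither $\rho$ nor $\sigma$ has loops. By \eqref{threshold} there is a partition $\pi$ of $A$ with
\[
|\pi|\geq(a-1)\delta+2,\qquad\text{where }\delta=\delta_\sigma(\pi)\geq1.
\]
Since $a-1\geq s$, we deduce that
\begin{equation}\label{count}
|\pi|-s\delta\geq a-s+1\qquad\text{and}\qquad|\pi|-\delta\geq a.
\end{equation}

Let $B_1,\ldots,B_m$ be the blocks with $\sigma(B_i)<\rho(B_i)$. The other $j=|\pi|-m$ blocks satisfy $\sigma(B)=\rho(B)$, and we denote their union by $U$. Let $Y_i=X\cup B_1\cup\cdots\cup B_i$, and consider the chain
\[
\emptyset\subset X=Y_0\subset Y_1\subset\cdots\subset Y_m=E\setminus U\subset E,
\]
where the last step is omitted if $j=0$. For $1\leq i\leq m$ put
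\[
r_i=\rho(Y_i)-\rho(Y_{i-1}),\qquad\eta_i=\sigma(B_i)-r_i\geq0.
\]
Let $\pi_0$ be the partition of $E$ which consists of $E\setminus U$ and the $j$ blocks of $\pi$ in $U$, and let $\gamma=\delta_\rho(\pi_0)$. The sum of the $r_i$ telescopes, and we find
\begin{equation}\label{gamma}
\gamma+\sum_{i=1}^m\eta_i=\delta,\qquad j\leq s\gamma\leq s\delta.
\end{equation}
Here $j\leq s\gamma$ is \eqref{threshold} for $\rho$ and $\pi_0$.

The steps $Y_{i-1}\subset Y_i$ are dependent, because $\rho(B_i)>\sigma(B_i)\geq r_i$. If $j>0$, then the last step is dependent too, because $\rho$ is connected. In that case Lemma~\ref{chain}, \eqref{count} and \eqref{gamma} give
\[
\lambda_1\geq m+1\geq|\pi|-s\delta+1\geq a-s+2.
\]
If $j=0$, then $\lambda_1\geq|\pi|\geq a+1\geq a-s+2$. This proves the first inequality.

We now count the strongly dependent steps. Suppose that $\eta_i=0$, and let $b\in B_i$. Submodularity for the sets $Y_{i-1}\cup\{b\}$ and $X\cup B_i$ gives
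\[
\rho(Y_{i-1}\cup\{b\})-\rho(Y_{i-1})\geq r_i-\sigma(B_i)+\sigma(\{b\})=\sigma(\{b\})>0.
\]
So $B_i^+=B_i$, and the step $Y_{i-1}\subset Y_i$ is strongly dependent. By \eqref{gamma} there are at least $m-\delta+\gamma$ such indices $i$.

If $\rho(E\setminus U)=d$, then $\gamma$ is the sum of the ranks of the $j$ blocks in $U$. Hence $\gamma\geq j$, and $N^+\geq|\pi|-\delta\geq a$.

If $\rho(E\setminus U)<d$, then by submodularity $\rho(E\setminus U^+)=\rho(E\setminus U)$, and in particular $U^+\neq\emptyset$. Since $\rho$ is connected, $\rho(U^+)>d-\rho(E\setminus U)$. So the last step is strongly dependent as well, and
\[
N^+\geq m-\delta+\gamma+1\geq|\pi|-s\gamma-(\delta-\gamma)+1\geq|\pi|-s\delta+1\geq a-s+2.
\]

In both cases $N^+\geq a-\max\{0,s-2\}$. As $f_\rho(2)=\sum_{k=3}^s\lambda_k$, the second inequality follows from Lemma~\ref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
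Let $I=I_\rho$ satisfy \eqref{data}. Then (i) follows from Corollary~\ref{sequence}, and $a\geq s$ by Proposition~\ref{ass}. Suppose that $a>s$. Choose $A\in\A(\rho)$ with $s(\rho_A)=a$, and let $C$ be the component containing $A$. Write $\lambda'$, $s'$ and $d'$ for $\lambda(\rho_C)$, $s(\rho_C)$ and $\rho(C)$. By \eqref{additive} we have $\lambda'_k\leq\lambda_k$ for all $k$, and $s'\leq s<a$. So Lemma~\ref{late} applies to $\rho_C$ and yields
\begin{equation}\label{component}
a\leq s'+\lambda'_1-2\leq s+\lambda_1-2,\qquad a\leq d'-1-\sum_{k=3}^{s'}(\lambda'_k-1).
\end{equation}
Applying \eqref{first} to the other components of positive rank, we obtain
\[
\sum_{k=3}^s(\lambda_k-1)-\sum_{k=3}^{s'}(\lambda'_k-1)\leq\sum_{k\geq3}(\lambda_k-\lambda'_k)\leq d-d'.
\]
Together with \eqref{component} this proves (ii).

Conversely, assume (i) and (ii). Let $J$ be the ideal from Proposition~\ref{construction}, and let $d_0$ be its degree. If $e=0$, then $d_0\leq d$ by (i). If $e>0$, then substituting the value of $e$, separately for $s=1$ and $s\geq2$, gives
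\[
d_0=a+1+\sum_{k=3}^s(\lambda_k-1),
\]
and $d_0\leq d$ by (ii). By (i) we may regard the $|\lambda|+1$ variables of $J$ as variables of $S$. Let $I=\xb^{\wb}JS$, where $\xb^{\wb}$ is any monomial of degree $d-d_0$. The new variables are singleton components, and the factor $\xb^{\wb}$ adds $\wb(Z)$ to the rank of each set $Z$. This changes none of the numbers $\delta_{\rho_A}(\pi)$. So $I$ has the same depth sequence and the same index $\astab$ as $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matroidal}]
Let $I$ be matroidal and satisfy \eqref{data}. By Corollary~\ref{sequence}(c) we have $d=t+\lambda_2+\cdots+\lambda_s$ with $1\leq t\leq n-|\lambda|$, which is the first condition. Again $a\geq s$. If $a>s$, keep the notation of the previous proof. Now $d'=1+\sum_{k\geq2}\lambda'_k$, so the last inequality in \eqref{component} reads $a\leq\lambda'_2+\max\{0,s'-2\}$. This excludes $s'=1$, and hence $a\leq s'+\lambda'_2-2\leq s+\lambda_2-2$.

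Conversely, under the stated conditions Proposition~\ref{construction} applies with $e=0$. It provides a matroidal ideal $J$ of degree $d_0=1+|\lambda|-\lambda_1$ in $|\lambda|+1$ variables. Since $0\leq d-d_0\leq n-|\lambda|-1$, we may multiply $J$ by a product of $d-d_0$ distinct new variables.
\end{proof}

We turn to the consequences for the theorem of Herzog and Qureshi.

\begin{Corollary}\label{sharp}
Let $I$ be a non-principal polymatroidal ideal. Then
\[
\dstab(I)\leq\ell(I)-\pd I\qquad\text{and}\qquad0\leq\astab(I)-\dstab(I)\leq\max\{0,\pd I-2\}.
\]
If $\pd I=1$, then both indices equal $\ell(I)-1$. Otherwise both are at most $\ell(I)-2$.
\end{Corollary}

\begin{proof}
We have $\ell(I)-1=|\lambda|\geq\lambda_1+s-1$, with equality if $\lambda_1=1$. Now apply Theorem~\ref{main}(ii).
\end{proof}

If only the degree and the analytic spread are given, then the exact ranges are as follows.

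\begin{Corollary}\label{quadruples}
Let $\ell\geq2$, and let $d,s,a$ be positive integers. There is a polymatroidal ideal of degree $d$, in some polynomial ring, with $\ell(I)=\ell$, $\dstab(I)=s$ and $\astab(I)=a$ if and only if
\[
s=a\leq\min\{d,\ell-1\}\qquad\text{or}\qquad s<a\leq\min\{d-1,\ell-2\}.
\]
There is a matroidal such ideal if and only if
\[
s=a\leq\min\{d,\ell-1\}\qquad\text{or}\qquad2\leq s<a\leq\min\Big\{d-1,\frac{\ell+s-3}{2}\Big\}.
\]
\end{Corollary}

\begin{proof}
In the polymatroidal case, necessity follows from Theorem~\ref{main} and Corollary~\ref{sharp}. For a matroidal ideal with $a>s$, Theorem~\ref{matroidal} gives $\lambda_1\geq\lambda_2\geq a-s+2$. Hence $s\geq2$ and $\ell-1\geq2(a-s+2)+s-2$.

For sufficiency take $n$ large. In the matroidal case with $a>s$ use the sequence $\lambda=(\ell-1-a,\,a-s+2,\,1,\ldots,1)$ of length $s$. In all other cases use the sequence $\lambda=(\ell-s,1,\ldots,1)$ of length $s$.
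\end{proof}

\begin{Example}
By Corollary~\ref{quadruples}, a matroidal ideal with $\astab(I)\neq\dstab(I)$ has $\ell(I)\geq7$, and hence at least seven variables. For $\lambda=(3,3)$ and $a=3$, Proposition~\ref{construction} gives the ideal $I\subset K[x_1,\ldots,x_7]$ generated by the monomials $x_1\cdots x_7/(x_ix_jx_k)$, where
\[
i\in\{1,2,3,5\},\qquad j\in\{3,4,7\},\qquad k\in\{5,6,7\}
\]
are pairwise distinct. Here $\depth S/I=3$ and $\depth S/I^2=0$, while $(x_1,\ldots,x_6)$ first becomes associated at the third power. More generally, for every $a\geq3$ the sequence $\lambda=(a,a)$ gives a matroidal ideal in $2a+1$ variables with $\dstab(I)=2$ and $\astab(I)=a$, and no smaller number of variables is possible.
\end{Example}

We end by showing that the ideals have to be generated in a single degree. Following Bandari and Herzog \cite{BH}, a monomial ideal $I$ is \emph{componentwise polymatroidal} if for each $j$ the ideal $I_{\langle j\rangle}$ generated by its elements of degree $j$ is polymatroidal or zero. For these ideals the indices are unbounded already in three variables.

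\begin{Example}
Let $m\geq4$ and $S=K[x,y,z]$, with graded maximal ideal $\mm$. Put
\[
J=(x,yz)^m,\qquad I=(x^m,x^{m-1}yz)+J_{\geq2m-1}.
\]
For $j\geq m$ the ideal $J_{\langle j\rangle}$ is of Veronese type, since it is generated by the monomials of degree $j$ in which $y$ and $z$ have exponent at most $j-m$. We have $I_{\langle j\rangle}=\mm^{j-m-1}J_{\langle m+1\rangle}$ for $m+1\leq j\leq2m-2$, and $I_{\langle j\rangle}=J_{\langle j\rangle}$ otherwise. Products of polymatroidal ideals are polymatroidal \cite[Theorem 12.6.3]{HHBook}, so $I$ is componentwise polymatroidal.

The ring $S/J^k$ is Cohen--Macaulay of dimension one, and $J^k/I^k$ has finite length. Hence $\depth S/I^k=1$ and $\Ass(I^k)=\Ass(J)$ if $I^k=J^k$, and $\mm\in\Ass(I^k)$ otherwise. Give $x,y,z$ the weights $2,1,1$. The monomials of least weight in $J$ are the generators $x^{m-i}(yz)^i$, and such a generator lies in $I$ exactly when $i\in\{0,1,m-1,m\}$. So $I^k=J^k$ if and only if every integer between $0$ and $km$ is a sum of $k$ elements of this set. These sums fill the intervals $[j(m-1),\,j(m-1)+k]$ for $0\leq j\leq k$, and so the condition is $k\geq m-2$. Therefore $\astab(I)=\dstab(I)=m-2$.
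\end{Example}

\end{document}
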